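\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\title{Solvable Reflected Brownian Motion: Exact Convergence Rates in the
Quadrant and the Quantum Dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact exponential rate of convergence to equilibrium is determined for
every positive recurrent, non-degenerate, semimartingale reflected Brownian
motion in the quadrant. The rate on compact sets and the rate in total
variation are both elementary functions of the covariance, the drift and the
directions of reflection, and they can differ. They are derived from an
explicit formula for the Laplace transform of the transition probability.
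Its main ingredient is the Askey-Wilson weight function with $|q|=1$, a
product of quantum dilogarithms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In 2014 Odake and Sasaki \cite{os} obtained exactly solvable difference
Schr\"odinger equations with $|q|=1$. Their idea is to work in a sinusoidal
coordinate, to split the coefficient of a first order difference equation into
elementary factors, and to solve the equation factor by factor with quantum
dilogarithms. The remaining ambiguity is removed by forbidding poles in a
strip. This produces a four parameter weight function of Askey-Wilson type and
finitely many bound states.

Here this idea is applied to a question in probability: how fast does an
obliquely reflected Brownian motion in the quadrant approach equilibrium?
This process \cite{hr} is the heavy traffic limit of queueing networks with two
stations. Its stationary law is now well understood \cite{dm,fr,befhr}.
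Budhiraja and Lee \cite{bl} proved that the convergence is exponential, and
explicit lower bounds on the rate are known for several subclasses
\cite{ips,bc,bb}. The exact rate is classical on the half line, see \cite{gw}.
For normal reflection the problem is self-adjoint and reduces to the Robin
Laplacian in a sector, whose eigenvalues in the symmetric case go back to
Ursell's edge waves \cite{ursell,lyalinov}. Blanc \cite{blanc} found the
relaxation time of a related discrete model, two queues in series.
As far as we know, the exact rate for general oblique reflection has remained
open.

We determine it in all positive recurrent cases. After a linear change of
variables the process is a standard Brownian motion with drift $-\mu$ in a wedge
of angle $\beta$. It is reflected along two unit vectors $v_1,v_2$, which make an
angle $\Theta$. Put $c_i=\mu\cdot v_i$ and suppose $c_1\geq c_2$. The rate on
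compact sets is $\frac12(|\mu|^2-k^2)$, where
\begin{equation*}
  k^2=\begin{cases}
  \dfrac{c_1^2+c_2^2-2c_1c_2\cos(\Theta-2\beta)}{\sin^2(\Theta-2\beta)}
  &\text{if }\Theta-2\beta>\arccos\dfrac{c_2}{c_1},\\[8pt]
  c_1^2&\text{otherwise}.
  \end{cases}
\end{equation*}
In the first case the slowest mode is a bound state at the corner. In the second
it is a wave along one face. For the reflection matrices of single class
queueing networks this is also the rate in total variation. In general the total
variation rate involves two more numbers of the same form.

The quantum dilogarithm enters in the following way. The Laplace transforms of
the two boundary measures satisfy a linear relation on a circle. In the angle
variable $\phi$ one of them is even about $0$ and the other about $\beta$.
The relation is therefore a first order difference equation with
$q=e^{2i\beta}$. Its coefficient has four sine factors, and its integrating
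factor is the weight function of \cite{os}. The Laplace variable conjugate to
time only moves the four parameters, so its singularities can be located
exactly.

Several ingredients have earlier sources. The reduction to a boundary value
problem on the zero set of the kernel is used in \cite{bf,fr}, in an
inhomogeneous form in \cite{franceschi}, and in the form of a $q$-difference
equation in \cite{befhr}. Difference equations of this type were solved by
Maliuzhinets \cite{mal} for diffraction by a wedge, with a function that is a
ratio of double sines. Finite sums of reflected exponentials occur in
\cite{ursell,dm}. The new points are the continuation of the full time dependent
solution in the Laplace variable, the list of its singularities, and the
resulting rates.

The plan of the paper is the following.
Section two defines the process, states the results in \S\,\ref{sec:results} and
derives the difference equation in \S\,\ref{sec:diffeq}.
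Section three contains the proofs. The equation is solved in
\S\,\ref{sec:solution}, the upper bounds are proved in \S\,\ref{sec:upper} and
their sharpness in \S\,\ref{sec:lower}. Examples are given in
\S\,\ref{sec:special}. Section four contains a summary and comments.
Some elementary geometry and one residue computation are placed in
Appendix \ref{app:data}. Appendix \ref{app:S} lists the properties of the special
function that we use.

\section{Reflected Brownian Motion in a Wedge}
\label{sec:setting}

\subsection{The process}
\label{sec:process}

Let $\e(\phi)\eqdef(\cos\phi,\sin\phi)$ for $\phi\in\mathbb{C}$. The dot product
is bilinear, and $\mathbb{N}=\{0,1,\ldots\}$. The linear map that turns the
covariance into the identity sends the quadrant to a wedge $W$ spanned by
$\e_1=\e(0)$ and $\e_2=\e(\beta)$, $0<\beta<\pi$. The process is
\begin{equation}
  Z_t=x+B_t-\mu t+v_1L^1_t+v_2L^2_t\in W,\qquad
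  v_1=\e(\delta_1),\quad v_2=\e(\beta-\delta_2),
\end{equation}
with $0<\delta_i<\pi$. Here $B$ is a standard Brownian motion, and $L^i$ is
continuous, non-decreasing, starts at zero and increases only when $Z$ is on the
face $\mathbb{R}_{\geq0}\e_i$. Such a process exists and is positive recurrent
exactly when
\begin{equation}
  0<\Theta\eqdef\delta_1+\delta_2-\beta<\pi,\qquad
  \mu\in\mathbb{R}_{>0}v_1+\mathbb{R}_{>0}v_2,
  \label{stable}
\end{equation}
and it is then unique in law \cite{tw,rec}. We assume \eqref{stable} throughout.
We use two more known facts. The transition probability $P_t(x,\cdot)$ converges
in total variation to the stationary law $\Pi$ \cite{bl}. The oscillation
inequality \cite{osc} bounds $L^i_t$ by a constant times
$\max_{u\leq t}|B_u-\mu u|$, so that $\mathbb{E}_xL^i_t=O(1+t)$.

We put
\begin{equation}
  c_i\eqdef\mu\cdot v_i,\quad d_i\eqdef-\mu\cdot\e_i,\quad
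  c\eqdef\max(c_1,c_2),\quad\lambda(k)\eqdef\tfrac12\bigl(|\mu|^2-k^2\bigr).
\end{equation}
By \eqref{stable} we have $c_1+c_2>0$ and $|c_i|\leq c<|\mu|$.
Everything below is symmetric under the exchange of the two faces.

\subsection{Rates of convergence}
\label{sec:results}

For real $h,h'$ and $A<\pi$ define
\begin{equation}
  \rho(h,h';A)\eqdef\begin{cases}
  \dfrac{\sqrt{h^2+h'^2-2hh'\cos A}}{\sin A}
  &\text{if }A>0,\ h>h'\cos A,\ h'>h\cos A,\\[6pt]
  \max(h,h',0)&\text{otherwise},
  \end{cases}
  \label{rho}
\end{equation}
and set
\begin{align}
  k_n&\eqdef\rho(c_1,c_2;\Theta-2n\beta)\quad(n\in\mathbb{N}),\\
  k_{\text{tv}}&\eqdef\max\bigl\{k_1,\ \rho(c_1,d_2;\pi-\beta-\delta_1),\
  \rho(c_2,d_1;\pi-\beta-\delta_2)\bigr\}.
  \label{ktv}
\end{align}
Let $n_{\max}$ be the largest $n$ with $k_n>c$. Then
$|\mu|=k_0>k_1>\cdots>k_{n_{\max}}>c$, and $k_n=c$ for $n>n_{\max}$.
We write $\|\cdot\|_K$ for the total variation of a signed measure on $K$.

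\medskip
\noindent
\underline{Theorem}: {\em Assume \eqref{stable}, and let $K\subset W$ be compact
with non-empty interior.
\begin{itemize}
\item[\rm(a)] For every $x\in W$ there are $\Pi^x_n\in L^2_{\rm loc}$,
$1\leq n\leq n_{\max}$, such that for every $\kappa>c$
\begin{equation}
  \Bigl\|P_t(x,\cdot)-\Pi-\sum_{n=1}^{n_{\max}}e^{-\lambda(k_n)t}\,\Pi^x_n
  \Bigr\|_K=O\bigl(e^{-\lambda(\kappa)t}\bigr)\quad(t\to\infty).
  \label{expansion}
\end{equation}
\item[\rm(b)] For every $x\in W$,
\begin{align}
  \limsup_{t\to\infty}\tfrac1t\log\|P_t(x,\cdot)-\Pi\|_K&\leq-\lambda(k_1),
  \label{loc}\\
  \limsup_{t\to\infty}\tfrac1t\log\|P_t(x,\cdot)-\Pi\|_W
  &\leq-\lambda(k_{\rm tv}).
  \label{tv}
\end{align}
\item[\rm(c)] Equality holds in \eqref{loc} and \eqref{tv} for $x=0$ and for
Lebesgue almost every $x$.
\item[\rm(d)] We have $0<\lambda(k_{\rm tv})\leq\lambda(k_1)$. The two rates are
equal if $\delta_1,\delta_2\geq\beta$.
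\end{itemize}}

\noindent
The condition in (d) says that the off-diagonal entries of the reflection matrix
in the quadrant are non-positive, as in \cite{hr}.

\subsection{Reduction to a difference equation}
\label{sec:diffeq}

\subsubsection{Laplace transforms}

For $\Re s>0$ consider the finite measures
\begin{equation*}
  G=\int_0^\infty e^{-st}P_t(x,\cdot)\,dt,\qquad
  \nu_i=\mathbb{E}_x\int_0^\infty e^{-st}\,1(Z_t\in\cdot)\,dL^i_t .
\end{equation*}
Write $\widetilde G(p)=\int e^{p\cdot y}G(dy)$ and
$\widetilde\nu_i(p\cdot\e_i)=\int e^{p\cdot y}\nu_i(dy)$.
We trade $s$ for $k=\sqrt{|\mu|^2+2s}$, $\Re k>0$, so that $s=-\lambda(k)$.
For $\Re p\cdot\e_i\leq0$ $(i=1,2)$, It\^o's formula for $e^{-st+p\cdot Z_t}$
gives
\begin{equation}
  \tfrac12\bigl(k^2-(p-\mu)\cdot(p-\mu)\bigr)\widetilde G(p)
  =e^{p\cdot x}+\sum_{i=1}^2(v_i\cdot p)\,\widetilde\nu_i(p\cdot\e_i).
  \label{bar}
\end{equation}
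Equivalently, as distributions on $\mathbb{R}^2$,
\begin{equation}
  \bigl(\tfrac12\Delta+\mu\cdot\nabla-s\bigr)G
  =-\delta(\cdot-x)+\sum_{i=1}^2v_i\cdot\nabla\nu_i.
  \label{pde}
\end{equation}

\subsubsection{sinusoidal coordinate and factorised coefficients}

The left side of \eqref{bar} vanishes at $p(\phi)\eqdef\mu-k\e(\phi)$.
With the sinusoidal coordinate $z=k\cos\phi$ we put
\begin{equation}
  N_i(\phi)=\widetilde\nu_i(\mu\cdot\e_i-k\cos\phi).
  \label{Ndef}
\end{equation}
These functions are even, and \eqref{bar} becomes
\begin{equation}
  V_1(\phi)N_1(\phi)+V_2(\beta-\phi)N_2(\beta-\phi)=-e^{p(\phi)\cdot x},
  \label{feq}
\end{equation}
where $V_i(\phi)=c_i-k\cos(\phi-\delta_i)$. The coefficients factorise:
\begin{equation}
  V_i(\phi)=2k\sin\frac{\phi-b_i}{2}\sin\frac{\phi-b_i'}{2},\qquad
  b_i=\delta_i-a_i,\quad b_i'=\delta_i+a_i,\quad a_i=\arccos\frac{c_i}{k}.
  \label{V}
\end{equation}
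The principal branches $a_i=a_i(k)$ are holomorphic in
$\mathcal{K}\eqdef\{\Re k>0\}\setminus(0,c]$.

\subsubsection{curved strips}

For complex $k$ the natural strips in the $\phi$-plane are curved.
For $\phi=u+iy$ we have
\begin{equation}
  \Re\bigl(k\e(\phi)\bigr)=r(\phi)\,\e(\hat\phi),\qquad
  \hat\phi\eqdef u-\arctan\bigl(\tan(\arg k)\tanh y\bigr),
  \label{hat}
\end{equation}
where $r(\phi)\geq\Re k$ depends on $\phi$ only through $|y|$.
For real $t$ the hat of $\pm\phi+t$ is $\pm\hat\phi+t$. For real $k$ we have
$\hat\phi=\Re\phi$.

For $k\in\mathcal{K}$ we have $r(a_i)\e(\hat a_i)=(c_i,\sigma_i)$, where
$\sigma_i(k)\eqdef\Re\sqrt{k^2-c_i^2}>0$. Thus $\cot\hat a_i=c_i/\sigma_i$, which
is an odd increasing function of $c_i$. Since $c_1+c_2>0$,
\begin{equation}
  \hat a_1>0,\quad\hat a_2>0,\quad\hat a_1+\hat a_2<\pi.
  \label{ahat}
\end{equation}

\section{Exact Solution and Its Long Time Behaviour}
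\label{sec:main}

\subsection{Solution of the difference equation}
\label{sec:solution}

To treat degenerate parameter values along with the others, we regard
$k,b_1,b_1',b_2,b_2'$ as independent complex variables. Then $V_i$ is given by the
product in \eqref{V}, and $\delta_i$, $a_i$, $\Theta$ are linear functions of the
$b$'s. We work on the open set
\begin{align}
  \Omega:\quad&\Re k>0,\quad0<\Re\Theta<\pi,\quad|\hat b_i|<\pi,\quad
  -\pi<\hat b_i'<2\pi,\n
  &|\hat b_i|+\hat b_j'<2\pi+\beta\qquad(i,j=1,2).
  \label{Omega}
\end{align}
By \eqref{stable} and \eqref{ahat} it contains the physical values \eqref{V} for
all $k\in\mathcal{K}$. It also contains their limit at $k=c$.

\subsubsection{weight function}

Let $S(z)$ be the double sine function with periods $2\beta$ and $2\pi$
(Appendix \ref{app:S}), and write $S(a\pm\phi)=S(a+\phi)S(a-\phi)$. Define
\begin{equation}
  Y_1(\phi)\eqdef\prod_{\alpha\in\mathcal{A}}S(\alpha\pm\phi),\qquad
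  \mathcal{A}\eqdef(b_1,\ b_1',\ \beta+b_2,\ \beta+b_2'),
  \label{Y}
\end{equation}
and define $Y_2$ by exchanging the faces. With $x=i\phi$ and $\gamma=2\beta$ in
the notation of \cite{os}, this is the parameter dependent part of the weight
function for the coordinate $\cosh x$, continued in its parameters.
Applying \eqref{Sshift} to each sine in \eqref{V} gives
\begin{align}
  w(\phi)&\eqdef\frac{Y_1(\phi)}{V_1(\phi)}
  =\frac{Y_2(\beta-\phi)}{V_2(\beta-\phi)}\n
  &=\frac2k\prod_{b=b_1,b_1'}S(b+\phi)S(b+2\beta-\phi)
  \prod_{b=b_2,b_2'}S(b+\beta\pm\phi).
  \label{w}
\end{align}
Hence for the even functions $U_i=Y_iN_i$ the equation \eqref{feq} has constant
coefficients:
\begin{equation}
  U_1(\phi)+U_2(\beta-\phi)=-H(\phi),\qquad
  H(\phi)\eqdef w(\phi)\,e^{p(\phi)\cdot x}.
  \label{Ueq}
\end{equation}

By \eqref{Omega}, $w$ has no poles for $0\leq\hat\phi\leq\beta$.
Let $\eta(\phi)\eqdef\cos(\pi\phi/\beta)$. For $|\Im\phi|\to\infty$ with
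$\Re\phi$ bounded, \eqref{Sasymp} gives
\begin{equation}
  |Y_i|\asymp|\eta|^{2-\Re\Theta/\pi},\qquad
  |k\,w|\asymp|\eta|^{2-(\Re\Theta+\beta)/\pi}.
  \label{Yasymp}
\end{equation}

\subsubsection{explicit formula}

Let $\Gamma$ be the curve $\hat t=\beta/2$, oriented upwards. For
$\hat\phi\notin\frac\beta2+\beta\mathbb{Z}$ put
\begin{equation}
  J(\phi)\eqdef\frac{1}{2\pi i}\int_\Gamma H(t)\,
  \frac{\eta(\phi)^2-1}{\eta(t)^2-1}\,\frac{\eta'(t)\,dt}{\eta(\phi)-\eta(t)}.
  \label{J}
\end{equation}
If $\hat t$ is close to $\beta/2$, then $|\hat t-\arg x|<\pi/2$, so
$|e^{p(t)\cdot x}|\leq e^{\mu\cdot x}$ by \eqref{hat}. Thus the integral
converges by \eqref{Yasymp}, and $\Gamma$ may be moved slightly. In particular
$J$ is holomorphic in $\phi$ and in the parameters.

By such a move we can keep $\Gamma$ at a fixed distance from the points
$\pm\phi+2\beta\mathbb{Z}$. Then
$|\eta(\phi)-\eta(t)|\geq\text{const}\,(1+|\eta(\phi)|+|\eta(t)|)$, and
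\begin{equation}
  |J(\phi)|\leq\text{const}\,\bigl(1+|\eta(\phi)|\bigr)^{2-\nu}
  \quad\text{for any }\
  \frac{\Re\Theta}{\pi}<\nu<\min\Bigl(1,\frac{\Re\Theta+\beta}{\pi}\Bigr).
  \label{Jbound}
\end{equation}

For $|\hat\phi|<\beta/2$ let $J_1(\phi)=J(\phi)$ and $J_2(\phi)=-J(\beta-\phi)$.
These functions are even. By the Plemelj formula their continuations satisfy
\eqref{Ueq}, which extends them to meromorphic functions of $\phi\in\mathbb{C}$.
For $\hat\phi\geq0$, iteration of \eqref{Ueq} gives
\begin{equation}
  J_1(\phi)=J(\phi)
  -\!\!\sum_{\substack{n\geq0\\ \hat\phi-2n\beta>\beta/2}}\!\!H(\phi-2n\beta)
  +\!\!\sum_{\substack{n\geq1\\ 2n\beta-\hat\phi<\beta/2}}\!\!H(2n\beta-\phi).
  \label{Jcont}
\end{equation}
We claim that the transforms \eqref{Ndef} are given by
\begin{align}
  N_i(\phi)&=\frac{U_i(\phi)}{Y_i(\phi)},\qquad
  U_i(\phi)=J_i(\phi)-J_i(b_i)-\Lambda\bigl(\eta(\phi)-\eta(b_i)\bigr),
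  \label{N}\\
  \Lambda&\eqdef\frac{J_1(b_1)+J_2(b_2)}{\eta(b_1)+\eta(b_2)}
  =\frac{J_1(b_1)+J_2(b_2)}
  {2\cos\frac{\pi(b_1+b_2)}{2\beta}\cos\frac{\pi(b_1-b_2)}{2\beta}}.
  \label{Lambda}
\end{align}
Since $\eta(\beta-\phi)=-\eta(\phi)$, these functions solve \eqref{Ueq} and hence
\eqref{feq}. From now on $N_i$ and $U_i$ denote the functions \eqref{N}.
The claim is proved in \S\,\ref{sec:ident}.

\subsubsection{poles}
\label{sec:poles}

Let us show that on $\Omega\times\{|\hat\phi|<\pi\}$ the only singularities of
$N_1$ are at most simple poles on the hyperplanes
\begin{equation}
  \pm\phi\in b_1'+2\beta\mathbb{N},\qquad
  \pm\phi\in\beta+b_2'+2\beta\mathbb{N},\qquad
  b_1+b_2\in\beta+2\beta\mathbb{N}.
  \label{poles}
\end{equation}
All candidate poles lie on hyperplanes, so it is enough to look at generic points
of each of them.

\smallskip
1) {\em Poles of $J_1$.} Let $\hat\phi\geq0$. By \eqref{w}, a pole of a term in
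\eqref{Jcont} comes from a factor $S(\alpha+\phi-2m\beta)$ with
$\alpha\in\mathcal{A}$ and $m\geq0$. There $S(\alpha+\phi)$ has a pole of at least
the same order, so the pole cancels in $J_1/Y_1$. These poles have
$|\hat\phi|+\hat\alpha\geq2\pi+2\beta$. By \eqref{Omega}, $J_1$ and $Y_1$ are
therefore holomorphic near $\phi=\pm b_1$ at every point of $\Omega$.

\smallskip
2) {\em Poles of $\Lambda$.} By \eqref{w}, $H$ vanishes at $-b_1-2j\beta$ and at
$b_1+2(j+1)\beta$ for $j\in\mathbb{N}$. Using \eqref{Ueq} for $J_1,J_2$ at these
points in turn, we obtain
\begin{equation}
  J_1(b_1+2j\beta)=J_1(b_1),\qquad
  J_2\bigl(b_1+(2j+1)\beta\bigr)=-J_1(b_1)\qquad(j\in\mathbb{N}),
  \label{chain}
\end{equation}
and the same relations with the faces exchanged. The numerator of $\Lambda$ is
holomorphic by 1). By \eqref{chain} it vanishes when
$\pm b_2=b_1+(2j+1)\beta$ or $\pm b_1=b_2+(2j+1)\beta$. This cancels all zeros of
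the denominator except the last family in \eqref{poles}.

\smallskip
3) {\em Zeros of $Y_1$.} Since $\hat\alpha>-\pi$, the zeros with
$|\hat\phi|<\pi$ are simple and lie on $\pm\phi\in\alpha+2\beta\mathbb{N}$.
By \eqref{chain} and \eqref{Lambda}, $U_1$ vanishes on those with $\alpha=b_1$ or
$\alpha=\beta+b_2$. The others are the first two families in \eqref{poles}.

\smallskip
For the physical values \eqref{V} the last family reads
$a_1+a_2=\Theta-2n\beta$. Call this number $A$. By \eqref{ahat} we have
$0<A<\pi$. Then $k^2\sin^2A=c_1^2+c_2^2-2c_1c_2\cos A>0$, so $k$ is real.
For real $k>c$,
\begin{equation}
  k\frac{d}{dk}(a_1+a_2)=\cot a_1+\cot a_2>0.
  \label{mono}
\end{equation}
Together with \eqref{arcs}, this shows that in $\mathcal{K}$ the last family gives
at most simple poles at $k=k_0,\ldots,k_{n_{\max}}$ and nothing else.

\subsubsection{identification}
\label{sec:ident}

Denote the transforms \eqref{Ndef} temporarily by $N_i^\circ$. Choose
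$\varepsilon>0$ so that the strip $|\Re\phi|<\frac\pi2-\varepsilon$ contains
$\beta/2$ and both $\delta_i-\frac\pi2$. For large real $k$ this strip contains
$b_1$ and $b_2$, the $N_i^\circ$ are holomorphic and bounded in it, and they
satisfy \eqref{feq} near $\Gamma$.

The differences $D_i=Y_iN_i^\circ-U_i$ are even and holomorphic for
$|\Re\phi|\leq\beta/2$, and $D_1(\phi)=-D_2(\beta-\phi)$. Hence $D_1$ extends to an
even, entire, $2\beta$-periodic function, that is, an entire function of $\eta$.
It is $o(|\eta|^2)$ by \eqref{Yasymp} and \eqref{Jbound}, so it has degree at most
one in $\eta$. Moreover $D_i(b_i)=0$. Thus $D_1=D_2=0$ whenever
$\eta(b_1)+\eta(b_2)\neq0$.

By \eqref{mono}, $\eta(b_1)+\eta(b_2)$ can vanish for all large $k$ only if
$a_1-a_2$ is constant. Then $c_1=c_2>0$ and, say, $b_1=b_2+(2j+1)\beta$ with
$j\in\mathbb{N}$. In this case $Y_1$ has a double zero at $b_1$, where $N_1$ is
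holomorphic by \eqref{poles}. So $D_1$ has a double zero there. As
$\eta'(b_1)\neq0$ for generic $k$, we again get $D_1=D_2=0$.

This proves \eqref{N} for large real $k$. We use \eqref{N} and \eqref{Ndef} to
continue $\widetilde\nu_i$ to other values of $k$.

\subsubsection{estimates}
\label{sec:est}

The coordinate $z=k\cos\phi$ maps $\{|\hat\phi|<\pi\}$, modulo $\phi\to-\phi$,
onto a domain containing the half plane $\Re z>-\Re k$. For real $\kappa>c$ put
\begin{align}
  \psi_1&\eqdef\min\bigl\{\pi,\ \delta_1+a_1(\kappa),\
  \beta+\delta_2+a_2(\kappa)\bigr\},
  \label{psi}\\
  \mathcal{S}_\kappa&\eqdef\{\Re k>0,\ \Re k^2\geq\kappa^2\}\cup
  \{|k|\geq R,\ |\arg k|\leq\tfrac\pi3\},\nonumber
\end{align}
and define $\psi_2$ by exchanging the faces. Here $R$ is so large that
$\Re k\geq\kappa$ and $\sigma_i(k)\geq\sigma_i(\kappa)$ on $\mathcal{S}_\kappa$.
Let $z_0>\kappa\cos\psi_i$. We show that $N_i$ is holomorphic for
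$\Re z\geq z_0$ and that
\begin{equation}
  |N_i|\leq Me^{M|k|}\,(1+|z|)^{-\varepsilon}\qquad(\Re z\geq z_0)
  \label{Nbound}
\end{equation}
for some $M,\varepsilon>0$ and all $k\in\mathcal{S}_\kappa$ outside small discs
around $k_0,\ldots,k_{n_{\max}}$.

By \eqref{poles}, a pole of $N_1$ is at $\pm\phi=t+a_j$ with $t+\hat a_j<\pi$.
Here $t\geq\delta_1$ if $j=1$, and $t\geq\beta+\delta_2$ if $j=2$. At this pole
\begin{equation*}
  \Re z=c_j\cos t-\sigma_j\sin t=\sqrt{c_j^2+\sigma_j^2}\,\cos(t+\hat a_j).
\end{equation*}
This expression increases when $\sigma_j$ is lowered continuously to
$\sigma_j(\kappa)$. If $t+\hat a_j$ reaches $\pi$ on the way, its value there is
at most $-\kappa$. Otherwise its final value is
$\kappa\cos(t+a_j(\kappa))\leq\kappa\cos\psi_1$. This proves the holomorphy.

As $k\to\infty$ we have $a_i\to\pi/2$. So $\arg k$ and the $b$'s range over a
compact set on which the inequalities \eqref{Omega} hold, and $|k|$ enters $H$
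only through the factor $e^{p\cdot x}/k$.

Suppose first that $\Im\phi$ is bounded. The points with $\Re z\geq z_0$ stay at a
fixed distance from \eqref{poles} and from $|\hat\phi|=\pi$. For bounded $k$ this
follows by compactness. For large $k$ it holds because
$|\hat\phi|\leq\frac\pi2+o(1)$. At a fixed distance from the hyperplanes of
apparent poles, \eqref{Jcont} and \eqref{N} give $|N_i|\leq Me^{M|k|}$.
There are only finitely many such hyperplanes, so the maximum principle on small
discs transversal to all of them extends the bound across them. The same argument
bounds $\Lambda$ and $J_i(b_i)$.

Suppose next that $|\Im\phi|$ is large and $\hat\phi\geq0$. Each argument $t$ of
$H$ in \eqref{Jcont} satisfies $r(t)=r(\phi)$ and
$|\hat t-\arg x|\leq\hat\phi$. Hence $|e^{p(t)\cdot x}|\leq e^{\mu\cdot x-z_0|x|}$.
By \eqref{Yasymp} and \eqref{Jbound} we get
$|N_i|\leq Me^{M|k|}|\eta|^{\Theta/\pi-\nu}$. Since $\nu>\Theta/\pi$ and
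$|z|\leq|k|e^{|\Im\phi|}$, this proves \eqref{Nbound}.

\subsection{Upper bounds}
\label{sec:upper}

\subsubsection{continuation of the resolvent}
\label{sec:G}

Fix $\kappa>c$ and put $\tau_i\eqdef\mu\cdot\e_i-\kappa\cos\psi_i$. Choose
$p^{(0)},p^{(1)},p^{(2)}\in\mathbb{R}^2$ with
\begin{equation}
  |p^{(j)}-\mu|<\kappa\quad(j=0,1,2),\qquad
  p^{(i)}\cdot\e_i<\tau_i\quad(i=1,2).
  \label{adm}
\end{equation}
This is possible because $\psi_i>0$. By \eqref{bar}, $\widetilde G$ is the sum of
\begin{equation*}
  \widetilde g_0=\frac{2e^{p\cdot x}}{k^2-\zeta^2},\qquad
  \widetilde g_i=\frac{2(v_i\cdot p)\,\widetilde\nu_i(p\cdot\e_i)}{k^2-\zeta^2}
  \quad(i=1,2),\qquad\zeta^2=(p-\mu)\cdot(p-\mu).
\end{equation*}
Let $p=p^{(j)}+i\xi$ with $\xi\in\mathbb{R}^2$, and let $k\in\mathcal{S}_\kappa$.
Then $|\Re\zeta|\leq|p^{(j)}-\mu|<\kappa\leq\Re k$, so $|k^2-\zeta^2|$ is bounded
below. It is also at least $\frac12|\xi|^2$ when $|\xi|/|k|$ is large.
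Thus $|k^2-\zeta^2|\geq\text{const}\,(1+|\xi|^2)/|k|^2$.

Since $(1+|\xi|)^{-1}(1+|\xi\cdot\e_i|)^{-\varepsilon}\in L^2(\mathbb{R}^2)$,
\eqref{Nbound} and Plancherel's theorem show that $\widetilde g_j$ is the
transform of a function $g_j$ with
\begin{equation}
  \bigl\|e^{p^{(j)}\cdot y}g_j(y)\bigr\|_{L^2(\mathbb{R}^2)}\leq M'e^{M'|k|}.
  \label{gbound}
\end{equation}
This holds outside the small discs. In this weighted space $g_j$ is meromorphic in
$k$, with at most simple poles at the $k_n$.

By Cauchy's theorem $g_j$ does not depend on the choice of $p^{(j)}$ in the convex
set \eqref{adm}. This set grows with $\kappa$ and contains $0$ for large $\kappa$.
Hence $G=g_0+g_1+g_2$ for large real $k$, and this sum continues $G$ to
$\mathcal{S}_\kappa$. By analyticity the continuation is supported in $W$ and
satisfies \eqref{pde}. There $\nu_i$ is the distribution on the $i$-th face with
Laplace transform $\widetilde\nu_i$.

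\subsubsection{compact sets}

Take $\kappa\in(c,|\mu|)$ different from all $k_n$. Then for $t>0$
\begin{equation}
  P_t(x,\cdot)=\sum_{k_n>\kappa}e^{-\lambda(k_n)t}\,\Pi^x_n
  +\frac{1}{2\pi i}\int_{\partial\mathcal{S}_\kappa}e^{st}G\,ds,\qquad
  \Pi_n^x\eqdef\operatorname*{Res}_{s=-\lambda(k_n)}G.
  \label{inv}
\end{equation}
To prove this, test both sides against a smooth compactly supported function of
$y$ and a function $\chi(t)$ compactly supported in $(0,\infty)$. Take $\chi$ in a
Gevrey class of order less than $3/2$, so that
$\int\chi(t)e^{st}dt=O(e^{-|s|^{2/3}})$ for $\Re s\leq1$. This decay dominates
\eqref{gbound}, so the Bromwich line $\Re s=1$ can be moved to
$\partial\mathcal{S}_\kappa$. Such $\chi$ exist with arbitrarily small supports,
and both sides of \eqref{inv} are weakly continuous in $t$. This proves
\eqref{inv}.

On $\partial\mathcal{S}_\kappa$ we have $\Re s\leq-\lambda(\kappa)$, and on its
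two rays $\Re s\leq-|k|^2/4$. By \eqref{gbound} the contribution of $g_j$ to the
integral is $O(e^{-\lambda(\kappa)t})$ for $t\geq1$, in its weighted $L^2$ norm.
Letting $t\to\infty$ gives $\Pi_0^x=\Pi$. Since $\kappa$ can be arbitrarily close
to $c$, this proves (a) and \eqref{loc}.

\subsubsection{total variation}

Let $k_{\text{tv}}<\kappa<|\mu|$. This range is non-empty by
Appendix \ref{app:geom}, where part (d) is also proved. Then only $n=0$ occurs in
\eqref{inv}. Let $W^*$ be the open cone $\{p\cdot\e_1>0,\ p\cdot\e_2>0\}$.
For $p\in W^*$ we have $e^{-p\cdot y}\in L^2(W)$. By the Cauchy-Schwarz
inequality, \eqref{tv} follows if all three points in \eqref{adm} can be chosen in
$W^*$.

The distance from $\mu$ to $W^*$ is
$\max\bigl(0,\max_{0\leq\phi\leq\beta}(-\mu\cdot\e(\phi))\bigr)$. By \eqref{dist}
it is less than $c$, so $p^{(0)}\in W^*$ exists. By Appendix \ref{app:geom} we also
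have $\tau_1,\tau_2>0$.

To find $p^{(1)}$, let $\psi=\min(\psi_1,\pi-\beta)$ and $P=\mu-\kappa\e(-\psi)$.
By \eqref{psi} we have $\psi_2\leq\psi+\beta\leq\pi$. Therefore
\begin{equation*}
  P\cdot\e_1\leq\tau_1,\qquad P\cdot\e_2\geq\tau_2>0.
\end{equation*}
Move $P$ slightly towards $\mu-\kappa\e_1$. It then satisfies \eqref{adm} for
$i=1$, and still $P\cdot\e_2>0$. If $P\cdot\e_1\leq0$, move it further towards
$p^{(0)}$ until $0<P\cdot\e_1<\tau_1$. This gives $p^{(1)}\in W^*$, and $p^{(2)}$
is found in the same way. Thus (b) is proved.

\subsection{Lower bounds}
\label{sec:lower}

If one of the inequalities in (b) is strict, then $G-\Pi/s$, restricted to $K$ or
to $W$, is holomorphic in a larger half plane of $s$. We exclude this by
exhibiting a singularity.

By \eqref{J}, the functions $N_i$ and their residues are continuous in $x\in W$
and real analytic in the interior of $W$. So a residue that is non-zero at $x=0$
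is non-zero for almost every $x$. We need only a countable dense set of values of
$k$ below. It is therefore enough to take $x=0$.

\subsubsection{from compact sets to the boundary}
\label{sec:red}

Let $D$ be a residue of $G$, or the difference of two branches of $G$ at the same
$s$. Let $\varpi_i$ be the corresponding residue or difference of
$\widetilde\nu_i$. We show that $D=0$ on $K$ implies $\varpi_1=0$.

By \eqref{pde}, $D$ solves a homogeneous elliptic equation in the interior of $W$,
so it is real analytic there. It is also locally square integrable and supported
in $W$. Hence $D=0$ everywhere. Then \eqref{pde} gives
\begin{equation*}
  (v_1\cdot p)\,\varpi_1(p\cdot\e_1)+(v_2\cdot p)\,\varpi_2(p\cdot\e_2)=0
\end{equation*}
when both $p\cdot\e_i$ are large and negative. Fix $p\cdot\e_1$ and let
$p\cdot\e_2\to-\infty$. Since $\varpi_2\to0$ by \eqref{Nbound} and $v_1$ is not
parallel to $\e_1$, we get $\varpi_1=0$.

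\subsubsection{bound state}
\label{sec:bound}

Suppose $k_1>c$. We compute the residue of $\Lambda$ on the hyperplane
$b_1+b_2=3\beta$, where $2\beta+a_1+a_2=\Theta$. Put $u=2\beta-b_1=b_2-\beta$.
By \eqref{Ueq} and \eqref{w}, with $x=0$,
\begin{align*}
  &J_1(b_1)+J_2(b_2)=H(u)-H(-u)-H(2\beta-u)=w(u)\,(1-r_1-r_2),\\
  &r_1=\frac{V_1(u)}{V_1(-u)}
  =\frac{\sin(\beta-u)\sin(\beta+a_1-u)}{\sin\beta\,\sin(\beta+a_1)},\qquad
  r_2=\frac{V_2(\beta-u)}{V_2(u-\beta)}
  =\frac{\sin u\,\sin(a_2+u)}{\sin\beta\,\sin(\beta+a_2)}.
\end{align*}
The addition formula and \eqref{Sshift}--\eqref{Sprod} give
\begin{align*}
  1-r_1-r_2&=\frac{\sin u\,\sin(\beta-u)}{\sin\beta}
  \bigl(\cot(\beta+a_1)+\cot(\beta+a_2)\bigr),\\
  w(u)&=\frac{S(2\beta)^2\,\sin(\pi u/\beta)}{k\sin u\,\sin(\beta-u)}
  \prod_{i=1}^2S(2\delta_i)S(2\beta+2a_i).
\end{align*}
Also $\cos\frac{\pi(b_1-b_2)}{2\beta}=\sin\frac{\pi u}{\beta}$. Thus for generic
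$u$, and by continuity for all $u$,
\begin{equation}
  \frac{J_1(b_1)+J_2(b_2)}{\cos\frac{\pi(b_1-b_2)}{2\beta}}
  =\frac{S(2\beta)^2\sin\Theta}{k\sin\beta}
  \prod_{i=1}^2\frac{S(2\delta_i)S(2\beta+2a_i)}{\sin(\beta+a_i)}.
\end{equation}
At $k=k_1$ we have $0<\beta+a_i<\Theta<\pi$, so the right side is positive.
Hence $\Lambda$ and $N_1$ have a pole at $k_1$. By \S\,\ref{sec:red}, so does the
restriction of $G$ to $K$. This proves equality in \eqref{loc} when $k_1>c$.

\subsubsection{wave along a face}
\label{sec:wave}

The remaining cases depend on the pole of $N_1$ at $\phi=b_1'$. For $x=0$ and real
$k$ its residue is an Askey-Wilson integral with $|q|=1$.
In Appendix \ref{app:res} we show that
\begin{equation}
  \operatorname*{Res}_{\phi=b_1'}N_1\propto
  \frac{S(2\beta+2a_1)\,S(2\delta_2)\,S(2\pi-2\Theta)\,
  S(\beta+b_1+b_2')\,S(\beta+b_1'-b_2)}
  {S(2b_1')\,S(\beta-b_1-b_2)\,S(\beta+b_2'-b_1')},
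  \label{res}
\end{equation}
with a non-zero constant depending only on $k$ and $\beta$.
It has the following consequence:
\begin{itemize}
\item[$(*)$] If $c_1\neq c_2$ or $\delta_1<\delta_2+\beta$, then $N_1$ has a pole
at $b_1'$ for all real $k>c$ with $b_1'<\pi$, except for a discrete set of $k$.
\end{itemize}
Indeed, each argument of $S$ in \eqref{res} either lies in $(0,2\pi+2\beta)$ or is
a non-constant analytic function of $k$. So \eqref{res} is finite and non-zero for
generic $k$. For the same reason no other hyperplane of \eqref{poles} passes
through $\phi=b_1'$ for generic $k$.

Suppose now $k_1=c$. Label the faces so that $c=c_1$, and so that
$\delta_1\leq\delta_2$ if $c_1=c_2$. Near $k=c$ use the local parameter $a_1$,
with $k=c/\cos a_1$. Then $a_2$ is an even holomorphic function of $a_1$ if
$c_2<c_1$, and $a_2=a_1$ if $c_2=c_1$.

For small $|a_1|$ these parameters lie in $\Omega$, and the poles of $N_i$ in $z$
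satisfy $\Re z\leq c-\varepsilon$ with a fixed $\varepsilon>0$. So the arguments of
\S\,\ref{sec:est} and \S\,\ref{sec:G} apply unchanged, and they continue $G$
holomorphically to a punctured disc around $a_1=0$.

If \eqref{loc} were strict, the restriction of $G$ to $K$ would be even in $a_1$.
By \S\,\ref{sec:red}, $N_1$ would be even in $a_1$ too. Take a small generic
$a_1>0$. By $(*)$, $N_1$ has a pole at $\delta_1+a_1$. By \eqref{poles}, the poles
of the other branch in $(0,\pi)$ lie in
\begin{equation*}
  \delta_1-a_1+2\beta\mathbb{N}\quad\text{or}\quad
  \beta+\delta_2\pm a_2+2\beta\mathbb{N},
\end{equation*}
with the sign $+$ if $c_2<c_1$ and $-$ if $c_2=c_1$. In each case $a_1\mp a_2$ is
not constant, so generically none of these points equals $\delta_1+a_1$.
This contradiction proves equality in \eqref{loc} when $k_1=c$.

\subsubsection{total variation}

If $k_{\text{tv}}=k_1$, equality in \eqref{tv} follows from equality in
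\eqref{loc}. Otherwise we may assume
$k_{\text{tv}}=\rho(c_1,d_2;\pi-\beta-\delta_1)>k_1$.
By Appendix \ref{app:geom} we then have $\delta_1<\beta$, and for
$k_1<k<k_{\text{tv}}$,
\begin{equation*}
  \beta+b_1'<\pi,\qquad\mu\cdot\e_2-k\cos(\beta+b_1')<0.
\end{equation*}
For generic such $k$, $N_1$ has a pole at $-b_1'$ by $(*)$. Also
$V_1(-b_1')=2k\sin\delta_1\sin b_1'\neq0$. By \eqref{feq}, $N_2$ has a pole at
$\beta+b_1'$. In other words, $\widetilde\nu_2$ has a pole on the negative real
axis.

Suppose \eqref{tv} is strict. Then $\widetilde G(p)$ continues to values of $k$
slightly below $k_{\text{tv}}$, as a holomorphic function of $p$ in
$\Re p\cdot\e_i<0$. The identity \eqref{bar} persists when both $p\cdot\e_i$ are
large and negative. Fix $p\cdot\e_1$ there and solve \eqref{bar} for
$\widetilde\nu_2$. The zero of $v_2\cdot p$ moves with $p\cdot\e_1$, so
$\widetilde\nu_2$ is holomorphic in the whole open left half plane.
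This is a contradiction, and the Theorem is proved.

\subsection{Special cases}
\label{sec:special}

For $\beta=\delta_1=\delta_2=\pi/2$ the two coordinates are independent. Both
rates are $\frac12\min(\mu_1^2,\mu_2^2)$, as on the half line. More generally,
$\Theta\leq2\beta$ implies $k_1=c$. This covers every wedge with
$\beta\geq\pi/2$. It also covers the heavy traffic limit of two exponential queues
in series, where $\beta=\pi/3$ and $\Theta=2\pi/3$.

For normal reflection with $\mu$ along the bisector we get
\begin{equation}
  k_n=|\mu|\,\frac{\sin\frac\beta2}{\sin(2n+1)\frac\beta2},\qquad
  (2n+1)\beta<\pi,
\end{equation}
which is Ursell's spectrum \cite{ursell,lyalinov}. As $\beta\to0$ it becomes
$|\mu|/(2n+1)$, the Coulomb spectrum of the two dimensional Bessel process with
constant drift.

The two rates can differ. For $\beta=\frac\pi4$, $\delta_1=\frac{5\pi}6$,
$\delta_2=\frac\pi{12}$ and $\mu=(0,1)$ we find
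\begin{equation}
  \lambda(k_{\text{tv}})=\tfrac13\ <\ \lambda(k_1)=\tfrac{\sqrt3-1}{2}\ <\
  \lambda(c)=\tfrac38.
\end{equation}

At $k=|\mu|$ we have $b_1+b_2=\beta$, and the residue of \eqref{N} is proportional
to
\begin{equation}
  \frac{1}{S(b_1'\pm\phi)\,S(\beta+b_2'\pm\phi)}.
\end{equation}
This is a product form of the stationary Laplace transform, which was found as a
Cauchy integral in \cite{fr}. By \eqref{Sshift} it is rational in $\cos\phi$ when
$\delta_1+\delta_2\in\pi-\beta\mathbb{N}$, in agreement with \cite{dm}.

\section{Summary and Comments}
\label{sec:summary}

The time dependent law of reflected Brownian motion in the quadrant has been
expressed through the weight function of \cite{os}, by \eqref{bar}, \eqref{N} and
\eqref{inv}. Although the process is in general not reversible, the poles and the
branch point that govern its relaxation are all real. They give the exact rate on
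compact sets, and together with one more pole in the space variable they give the
exact rate in total variation.

We add a few comments. The number $\lambda(k_{\text{tv}})$ is also the exact rate
in the Wasserstein distance $W_1$, which is used in \cite{bc,bb}. The upper bound
holds because $(1+|y|)e^{-p\cdot y}\in L^2(W)$ for $p\in W^*$. The lower bounds use
only smooth compactly supported test functions and the bounded Lipschitz
functions $e^{p\cdot y}$.

The exceptional set of starting points in (c) cannot be omitted. If $k_1>c$, then
by \eqref{expansion} the convergence on compact sets is faster from the points $x$
with $\Pi_1^x=0$. For generic parameters these are the zeros of the sum of three
exponentials $H(u)-H(-u)-H(2\beta-u)$ of \S\,\ref{sec:bound}.

We have not determined the powers of $t$ that accompany the exponential when
$k_1=c$ or $k_{\text{tv}}>k_1$. The method uses the two reflections of a plane
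wedge, and we make no claim about higher dimensional orthants.

\appendix
\section{Auxiliary Computations}
\label{app:data}

\subsection{The function $\rho$ and the numbers $\tau_i$}
\label{app:geom}

For $0\leq A<\pi$ take unit vectors $v,v'$ at angle $A$. Then $\rho(h,h';A)$ is the
distance from the origin to the set $\{y\cdot v\geq h,\ y\cdot v'\geq h'\}$.
The two half planes cut arcs of half widths $\arccos(h/k)$ and $\arccos(h'/k)$ out
of the circle of radius $k$, where we put $\arccos t=\pi$ for $t<-1$. Their
intersection is convex and unbounded. So for $k>\max(h,h',0)$,
\begin{equation}
  k-\rho(h,h';A)\quad\text{has the same sign as}\quad
  \arccos\frac hk+\arccos\frac{h'}k-A.
  \label{arcs}
\end{equation}
This is trivially true for $A<0$ as well.

Write $\mu=|\mu|\e(\theta)$. At $k=|\mu|$ we have
$\theta=\delta_1-a_1=\beta-\delta_2+a_2$. Thus $a_1+a_2=\Theta$ there, which gives
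$k_0=|\mu|$. It also gives $|\theta-\phi|<\pi-\min(a_1,a_2)$ for
$0\leq\phi\leq\beta$, that is,
\begin{equation}
  -\mu\cdot\e(\phi)<c\qquad(0\leq\phi\leq\beta).
  \label{dist}
\end{equation}
In particular $d_i<c$.

Let $k>c$ be real and put $\ell_i=\sqrt{|\mu|^2-c_i^2}+\sqrt{k^2-c_i^2}>0$.
Resolving $\mu$ along $v_1$ or $v_2$ gives
\begin{align}
  \mu\cdot\e_1-k\cos b_1'&=\ell_1\sin\delta_1>0,
  \label{t1}\\
  \mu\cdot\e_1-k\cos(\beta+b_2')
  &=\ell_2\sin(\delta_2-\beta)+2k\sin\beta\,\sin b_2'.
  \label{t2}
\end{align}
Let $\rho'=\rho(c_2,d_1;\pi-\beta-\delta_2)$. By \eqref{arcs}, if
$\beta+b_2'\geq\pi$ then $k>\rho'$. If $\beta+b_2'<\pi$, then $k-\rho'$ has the
sign of \eqref{t2}. With the same statements for the other face, we draw three
conclusions.
\begin{itemize}
\item[1)] For $\kappa>k_{\text{tv}}$ we have $\tau_1,\tau_2>0$. The three cases of
\eqref{psi} are covered by \eqref{dist}, \eqref{t1} and \eqref{t2}.
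\item[2)] At $k=|\mu|$ we have $\beta+b_2'>|\theta|$, so \eqref{t2} is positive if
$\beta+b_2'<\pi$. Hence $\rho'<|\mu|$ and $k_{\text{tv}}<|\mu|$.
\item[3)] If $c<k<\rho'$, then $\beta+b_2'<\pi$ and \eqref{t2} is negative.
This forces $\delta_2<\beta$.
\end{itemize}
Items 2) and 3) prove part (d) of the Theorem.

\subsection{Evaluation of the residue \eqref{res}}
\label{app:res}

Let $x=0$ and fix a real $k>0$. The corresponding section of $\Omega$ is convex,
and the residue $U_1(b_1')/Y_1'(b_1')$ is meromorphic on it. We may therefore
assume that $b_1,b_1',b_2$ are small, that $\Re b_1,\Re b_1'<0$, and that
$2\beta<\Re b_2'<2\pi$. Then for $|\Re\phi|<\beta/2$,
\begin{equation*}
  U_1(\phi)=\frac{1}{2\pi i}\int_\Gamma w(t)\,
  \frac{\bigl(\eta(\phi)-\eta(b_1)\bigr)\bigl(\eta(\phi)+\eta(b_2)\bigr)}
  {\bigl(\eta(t)-\eta(b_1)\bigr)\bigl(\eta(t)+\eta(b_2)\bigr)}\,
  \frac{\eta'(t)\,dt}{\eta(\phi)-\eta(t)}.
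\end{equation*}
Indeed, this integral differs from $J(\phi)$ by a polynomial of degree at most one
in $\eta(\phi)$, and it vanishes at $\phi=b_1$ and $\phi=\beta-b_2$.

Put $\phi=b_1'$ and move $\Gamma$ to the imaginary axis. The poles at $t=-b_1$ and
$t=-b_1'$ are cancelled by zeros of $w$. Only the odd part of $w$ contributes, and
\begin{equation*}
  w(t)-w(-t)=\frac{2k\sin\delta_1\sin t\;Y_1(t)}{V_1(t)V_1(-t)}.
\end{equation*}
We have
$\eta(t)-\eta(b)=2\sin\frac{\pi(b+t)}{2\beta}\sin\frac{\pi(b-t)}{2\beta}$.
So \eqref{Sshift} absorbs all denominators into shifts of the arguments of $S$.
With \eqref{Sprod} we obtain
\begin{align*}
  &U_1(b_1')\propto\sin\delta_1\,\bigl(\eta(b_1')-\eta(b_1)\bigr)
  \bigl(\eta(b_1')+\eta(b_2)\bigr)
  \int_{i\mathbb{R}}\frac{S(\pm2t)\,dt}{\prod_{j=1}^4S(m_j\pm t)},\\
  &(m_1,m_2,m_3,m_4)=(-b_1,\ -b_1',\ \beta-b_2,\ 2\pi+\beta-b_2'),\qquad
  \textstyle\sum_jm_j=2\pi-2\Theta.
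\end{align*}
The integral is given by \eqref{AW}. On the other hand,
\begin{equation*}
  Y_1'(b_1')\propto S(2b_1')\,S(2\delta_1)\,S(-2a_1)\,
  S(\beta+b_2\pm b_1')\,S(\beta+b_2'\pm b_1').
\end{equation*}
By \eqref{Sshift} and \eqref{Sprod} the trigonometric prefactors are
\begin{align*}
  \sin\delta_1\,\bigl(\eta(b_1')-\eta(b_1)\bigr)
  &\propto S(\pm2\delta_1)\,S(-2a_1)\,S(2\beta+2a_1),\\
  \eta(b_1')+\eta(b_2)
  &\propto S\bigl(\beta\pm(b_1'+b_2)\bigr)\,S\bigl(\beta\pm(b_1'-b_2)\bigr).
\end{align*}
Dividing, and applying the reflection formula to the three factors $S(m_j+m_4)$,
we get \eqref{res}.

\section{Double Sine Function}
\label{app:S}

The double sine function with periods $2\beta,2\pi$ is the quantum dilogarithm
$\Phi_\beta$ of \cite{os} up to a Gaussian factor. Let $Q=2\pi+2\beta$.
For the first four items below see \cite{ruij97} and Appendix B of \cite{os}.

\medskip
\noindent
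\underline{definition}:
\begin{align}
  &S\bigl(\tfrac Q2+iz\bigr)=\Phi_\beta(z)^{-1}
  \exp\Bigl(\frac{i}{8\beta}\Bigl(z^2+\frac{\beta^2+\pi^2}{3}\Bigr)\Bigr),\n
  &\Phi_\beta(z)=\exp\int_{\mathbb{R}+i0}
  \frac{e^{-izt}\,dt}{4t\sinh\beta t\,\sinh\pi t}\qquad
  \bigl(|\Im z|<\tfrac Q2\bigr).
\end{align}
\underline{functional relations}:
\begin{align}
  &S(z)=2\sin\frac z2\;S(z+2\beta)=2\sin\frac{\pi z}{2\beta}\;S(z+2\pi),\qquad
  S(z)S(Q-z)=1,
  \label{Sshift}\\
  &S(\pm2z)=-4\sin z\,\sin\frac{\pi z}{\beta},\qquad
  S(\beta\pm z)=2\cos\frac{\pi z}{2\beta}.
  \label{Sprod}
\end{align}
\underline{zeros and poles}:
$S$ is meromorphic on $\mathbb{C}$ and positive on $(0,Q)$. Its zeros are
$-2m\beta-2n\pi$ and its poles are $Q+2m\beta+2n\pi$, with $m,n\in\mathbb{N}$.
The multiplicity of each is the number of its representations in this form.

\medskip
\noindent
\underline{asymptotic form}: uniformly for bounded $\Re z$,
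\begin{equation}
  S(z)\sim\exp\Bigl(\pm\frac{i}{8\beta}\Bigl(\bigl(z-\tfrac Q2\bigr)^2
  -\frac{\beta^2+\pi^2}{3}\Bigr)\Bigr)\qquad(\Im z\to\pm\infty).
  \label{Sasymp}
\end{equation}
\underline{Askey-Wilson integral with $|q|=1$}: for $\Re m_j>0$ and
$\Re\sum_jm_j<Q$,
\begin{equation}
  \int_{i\mathbb{R}}\frac{S(\pm2t)}{\prod_{j=1}^4S(m_j\pm t)}\,
  \frac{dt}{4i\sqrt{\pi\beta}}
  =\frac{S(m_1+m_2+m_3+m_4)}{\prod_{1\leq j<l\leq4}S(m_j+m_l)}.
  \label{AW}
\end{equation}
This integral is the norm of the groundstate in \cite{os}. Its evaluation is due
to Ruijsenaars and Stokman \cite{aw}.

\end{document}
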